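\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{Sign}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\red}{{\mathrm{red}}}

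\begin{document}

\title{The Sign of a Hyperelliptic Division Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman and Stephens showed that the sign of an elliptic
divisibility sequence is governed by the parity of
$\lfloor n\beta\rfloor$. We prove a sign formula for the division
polynomials of the real curves $y^2=F(x)$, $\deg F=2g+1$, in every
genus~$g$. These polynomials are Hankel determinants, and we find the
exact number of negative eigenvalues of the Hankel matrix. It equals
$n\beta$ minus an explicit function on the Jacobian, whose values lie
in an interval of optimal length~$g$. We also show that for a
nontorsion rational point, no multiple of any power of the sequence,
with any choice of signs, counts the periodic points of a map. In
genus one we determine, up to density zero, the primes that
obstruct realizability.
\end{abstract}

\maketitle

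%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

An \emph{elliptic divisibility sequence} (EDS) is a divisibility
sequence of integers with $W_1=1$ and
\[
  W_{m+n}W_{m-n}=W_{m+1}W_{m-1}W_n^2-W_{n+1}W_{n-1}W_m^2 .
\]
By the work of Ward~\cite{Ward}, a nonsingular EDS consists of the
values of the division polynomials at a rational point of an elliptic
curve $y^2=F(x)$. Cantor~\cite{Cantor2} constructed division
polynomials in every genus, and their values are the subject of this
paper.

\begin{definition}
Let $F\in\RR[x]$ be monic and squarefree of degree $2g+1\ge3$,
let~$X$ be the smooth projective curve $y^2=F(x)$, and let
$P=(x_0,y_0)\in X(\RR)$ with $y_0\ne0$. Expand
$y=\sum c_k(x-x_0)^k$ at~$P$. For $n\ge g$ put
$m=\lfloor (n-g)/2\rfloor$ and
\begin{align*}
  H_n&=(-1)^{n-g}\bigl(c_{n-1-i-j}\bigr)_{0\le i,j<m},\\
  W_n&=(2y_0)^{(n-g)(n+g-1)/2}\det H_n,
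\end{align*}
an empty determinant being~$1$. We call $(W_n)$ the \emph{division
sequence} of~$(X,P)$. We write~$J$ for the Jacobian of~$X$ and
$\xi\in J(\RR)$ for the class of $P-\infty$.
\end{definition}

The number $W_n$ is the value at~$P$ of Cantor's $n$th division
polynomial, which for $g=1$ is the usual one; see~\cite{Cantor2}
and~\cite[\S2]{deJong}. Thus every nonsingular EDS is a division
sequence. Replacing~$y_0$ by~$-y_0$ multiplies~$W_n$ by
$(-1)^{m+(n-g)(n+g-1)/2}$, so we assume from now on that $y_0>0$.

Silverman and Stephens~\cite{SS} determined the sign of~$W_n$ when
$g=1$ and~$P$ has infinite order. For~$P$ on the identity component
it is $(-1)^{\lfloor n\beta\rfloor}$ with~$\beta$ irrational, and
there is a second formula for the other component. Akbary, Kumar and
Yazdani~\cite{AKY} extended this to several points on an elliptic
curve and proved that the signs are uniformly distributed. Both papers
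count negative factors in the product expansion of the Weierstrass
$\sigma$-function, a tool that is special to genus one. Ward's
periodicity theorem modulo~$p$ has been carried over to genus
two~\cite{IIOTU}, but we know of no earlier sign formula for $g\ge2$.

Our first main result gives one for all~$g$. It computes the
number~$\nu_n$ of negative eigenvalues of~$H_n$, of which the sign
of~$W_n$ records only the parity.

\begin{theorem}
\label{thm:sign}
There are explicit numbers $\beta_0,\beta_1\in[0,\frac12]$, and an
explicit function $\lambda:J(\RR)\to\RR$ independent of~$P$, with the
following properties.
\begin{itemize}
\item[(a)]
If $n\ge g$, $n\equiv i\pmod2$ and $W_n\ne0$, then
\[
  \nu_n=n\beta_i-\lambda(n\xi)
  \qquad\text{and}\qquad
  \sign(W_n)=(-1)^{n\beta_i-\lambda(n\xi)} .
\]
\item[(b)]
The values of~$\lambda$ lie in the open interval of length~$g$
centered at $\frac12\lceil g/2\rceil$.
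\item[(c)]
For each~$g$, no shorter interval contains the numbers
$n\beta_i-\nu_n$ of~\textup{(a)} for all~$X$, $P$ and~$n$.
\end{itemize}
\end{theorem}

The formulas for $\beta_i$ and~$\lambda$ are given
in~\eqref{eq:betalambda}. They involve harmonic measure on~$X$ and a
Cauchy index. When $g=1$ the interval in~(b) is $(0,1)$, so
$\lambda(n\xi)$ is the fractional part of~$n\beta_i$, and we recover
both formulas of~\cite{SS} (Corollary~\ref{cor:genusone}).
Theorem~\ref{thm:sign} comes from a more general identity,
Theorem~\ref{thm:signature}, in which~$nP$ is replaced by a divisor
such as $n_1P_1+\dots+n_rP_r$. It also tells us in which genera the
signs must be uniformly distributed.

\begin{corollary}
\label{cor:density}
The sets $\{n:W_n>0\}$ and $\{n:W_n<0\}$ have natural densities. These
densities are equal for all pairs $(X,P)$ of genus~$g$ if and only if
$g\equiv1$ or $2\pmod4$.
\end{corollary}

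The other main theorem of~\cite{SS} is about periodic points. A
sequence $(a_n)$ is \emph{realizable} if $a_n$ is the number of fixed
points of~$T^n$ for some self-map~$T$ of a set. Counting the points of
exact period~$p^j$ under~$T^m$ shows that such a sequence satisfies,
for every prime~$p$, the \emph{Dold congruences} (see~\cite{BGW})
\begin{equation}
  \label{eq:dold}
  a_{mp^j}\equiv a_{mp^{j-1}}\pmod{p^j}\qquad\text{for all $m,j\ge1$.}
\end{equation}
Silverman and Stephens used their sign formula to prove that
$(|W_n|)$ violates~\eqref{eq:dold} for $p=2$. That argument says
nothing about~$(W_n^2)$. Moreover, failure at a single prime can
sometimes be repaired by a constant factor: for the Fibonacci numbers,
$(5F_{n^2})$ is realizable although $(F_{n^2})$ is not~\cite{MW}. Our
second main result rules out powers, constant factors and changes of
sign together, in every genus.

\begin{theorem}
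\label{thm:realizable}
Suppose that $F\in\QQ[x]$, that $P\in X(\QQ)$, and that~$\xi$ has
infinite order. Let $k\ge1$ and $c,\gamma\in\QQ^*$, and let $(a_n)$ be
a sequence of integers with
\[
  |a_n|=|c\,\gamma^{n^2}W_n^k|\qquad\text{for all $n\ge g$.}
\]
Then~\eqref{eq:dold} fails for a set of primes~$p$ of positive lower
density. In particular, $(a_n)$ is not realizable.
\end{theorem}

In genus one we can say which primes these are.

\begin{theorem}
\label{thm:primes}
Let $(W_n)$ be a nonsingular EDS whose point has infinite order, and
let $a_n=|W_n|^k$ with $k\ge1$.
\begin{itemize}
\item[(a)]
If $k$ is odd, then~\eqref{eq:dold} fails for every prime
$p\nmid 2W_2W_3$.
\item[(b)]
If $k$ is even, then~\eqref{eq:dold} holds for all but finitely many
supersingular primes, while the ordinary primes for which it holds
have density zero.
\end{itemize}
\end{theorem}

Thus $(W_n^2)$ satisfies the Dold congruences for infinitely many
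primes, by Elkies' theorem~\cite{Elkies}, and for a set of primes of
density~$\frac12$ if the curve has complex multiplication. For the
related question of the $p$-adic convergence of~$W_{mp^j}$,
see~\cite{KK,Silverman}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on divisors and Hankel forms}
\label{sec:prelim}

For the moment let~$X$ be defined over any field~$K$ of characteristic
other than~$2$, and put $\iota(x,y)=(x,-y)$. We recall some facts
from~\cite{Cantor1}. An effective $K$-rational divisor
$D=\sum_{i=1}^n(x_i,y_i)$ on $X\smallsetminus\{\infty\}$ is
\emph{semi-reduced} if there is no point~$Q$ with $Q+\iota Q\le D$,
and \emph{reduced} if in addition $n\le g$. A semi-reduced divisor is
cut out by the equations $U=y-V=0$ for a unique pair $U,V\in K[x]$
with
\[
  U=(-1)^g\prod_{i=1}^n(x_i-x),\qquad \deg V<n,\qquad U\mid V^2-F .
\]
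We call $(U,V)$ the \emph{Mumford pair} of~$D$. The choice of sign
in~$U$ is not the usual one, and it matters below. The pair
of~$\iota D$ is $(U,-V)$.

Write $[D]\in J(K)$ for the class of $D-n\infty$. Every point
of~$J(K)$ is the class of exactly one reduced divisor, and we
let~$D_\red$ be the reduced divisor with $[D_\red]=[D]$. The classes
whose reduced divisor has degree less than~$g$ form the theta
divisor~$\Theta$, which is ample and symmetric.

For $R\in K((1/x))$, let $\res R$ be the coefficient of~$x^{-1}$. Let
$q_m(R)$ be the quadratic form $B\mapsto\res(B^2R)$ on the space of
polynomials of degree less than~$m$, which is the zero space if
$m\le0$. This form depends only on the coefficients of
$x^{-1},\dots,x^{1-2m}$ in~$R$.

\begin{definition}
The \emph{Hankel form} of a semi-reduced divisor~$D$ of degree~$n$ is
$q(D)=q_m(V/U)$, where $m=\lfloor(n-g)/2\rfloor$.
\end{definition}

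For $D=nP$ we have $U=(-1)^{n-g}(x-x_0)^n$ and
$V=\sum_{k<n}c_k(x-x_0)^k$. Hence~$H_n$ is the matrix of $q(nP)$ in
the basis $(x-x_0)^i$. In this case the next lemma is due to
Cantor~\cite{Cantor2}.

\begin{lemma}
\label{lem:theta}
If $n\ge g$, then $q(D)$ is degenerate if and only if $[D]\in\Theta$.
\end{lemma}

\begin{proof}
Let $\deg B<m$, and let~$A$ be the remainder of~$BV$ modulo~$U$.
Then~$B$ is in the kernel of $q(D)$ if and only if $\deg A<n-m$. On
the other hand, a function $A-By$ vanishes on~$D$ if and only if
$A\equiv BV\pmod U$, and its pole at~$\infty$ has order at most
$n+g-1$ if and only if $\deg A<n-m$ and $\deg B<m$. So $q(D)$ is
degenerate exactly when $(n+g-1)\infty-D$ is equivalent to an
effective divisor, that is, when $-[D]\in\Theta$.
\end{proof}

Now let $K=\RR$. The signature $\sig q$ of a quadratic form is the
number of its positive eigenvalues minus the number of negative ones.
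If $R$ has leading term $sx^{-k}$, we put $\delta(R)=\sign(s)$
for odd~$k$ and $\delta(R)=0$ for even~$k$. The following is one step
in the classical computation of Hankel signatures by Euclid's
algorithm; compare~\cite[Chapter~XV]{Gantmacher}.

\begin{lemma}
\label{lem:euclid}
If $R$ has leading term $sx^{-k}$ with $1\le k\le2m$, then
\[
  \sig q_m(R)=\delta(R)-\sig q_{m-k}(1/R).
\]
\end{lemma}

\begin{proof}
Suppose first that $m\le k$. The monomials $x^i$ with $i<k-m$ are in
the kernel. On the remaining $2m-k$ monomials the matrix has
entries~$s$ on the antidiagonal and zeros above it. Shrinking the
entries below the antidiagonal to zero keeps it nonsingular, so its
signature is~$\delta(R)$.

Now let $m>k$. For a polynomial~$A$ of degree less than $m-k$, write
$A/R=B_A+T$, where~$B_A$ is a polynomial and $T=O(x^{-1})$. The~$B_A$
form a complement to the polynomials of degree less than~$k$. This
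complement is orthogonal, because $B_AR=A+O(x^{-k-1})$. Finally,
$\res(AT)=\res(A^2/R)$, so
\[
  \res(B_A^2R)=\res\bigl(A^2/R-2AT+T^2R\bigr)=-\res(A^2/R).
\]
Hence $q_m(R)$ is the orthogonal sum of $q_k(R)$ and $-q_{m-k}(1/R)$.
\end{proof}

The \emph{Cauchy index} $\Ind_a^bR$ of $R\in\RR(x)$ is the number of
poles in $(a,b)$ at which~$R$ jumps from $-\infty$ to~$+\infty$, minus
the number at which it jumps the other way. We write $\Ind R$ for the
index on the whole line. Counting the sign changes of a nonzero~$R$
gives
\begin{equation}
  \label{eq:inversion}
  \Ind_a^bR+\Ind_a^b(1/R)=\tfrac12\bigl(\sign R(b-)-\sign R(a+)\bigr).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real divisors and harmonic functions}
\label{sec:harmonic}

The real roots of~$F$ divide the real line into open intervals. We
call those on which $F<0$ \emph{gaps} and the others \emph{bands}, and
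we let~$G$ be the union of the gaps. The first interval is a gap and
the last is a band. The closure $C\subset X(\CC)$ of $\{x\in G\}$ is
the fixed locus of $(x,y)\mapsto(\bar x,-\bar y)$. It consists of one
analytic circle over each gap. Cutting~$X(\CC)$ along~$C$ produces a
compact bordered surface~$X^*$, possibly disconnected.

Let $\epsilon:G\to\{\pm1\}$ be constant on each gap. To a boundary
point of~$X^*$ lying over $t\in G$ we assign the value
\begin{equation}
  \label{eq:boundary}
  \epsilon(t)\sign(\Im x\cdot\Im y),
\end{equation}
where the sign is computed at nearby interior points. This value is
constant on each boundary circle, since complex conjugation preserves
it and exchanges the two boundary arcs that meet over an end of a gap.

\begin{definition}
Let $\omega_\epsilon$ be the harmonic function on~$X^*$ with boundary
values~\eqref{eq:boundary}. We regard it as a function on
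$X(\CC)\smallsetminus C$, set it equal to~$0$ at the real branch
points, and extend it additively to divisors.
\end{definition}

Thus $\omega_\epsilon$ is a difference of two harmonic measures. We
have $|\omega_\epsilon|\le1$, and uniqueness in the Dirichlet problem
gives
\[
  \omega_\epsilon(\iota Q)=-\omega_\epsilon(Q),\qquad
  \omega_\epsilon(\bar Q)=\omega_\epsilon(Q).
\]

Let $D$ be a real semi-reduced divisor with Mumford pair $(U,V)$.
Since $V^2-F>0$ on~$G$, the polynomial~$U$ has no zeros there. So the
following definition makes sense.

\begin{definition}
With $\epsilon=\sign U|_G$, we put
\[
  \Phi(D)=\tfrac12\bigl(\omega_\epsilon(D)+\Ind(V/U)\bigr).
\]
\end{definition}

Note that $\Phi(\iota D)=-\Phi(D)$. The main property of~$\Phi$ is
that one step of Cantor's reduction algorithm~\cite{Cantor1} changes
it by an integer which can be read off at infinity.

\begin{proposition}
\label{prop:reciprocity}
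Let $D+D_1$ be the divisor of zeros of $y-V$. Then
\[
  \Phi(D)+\Phi(D_1)=
  \begin{cases}
    0&\text{if $\deg V\le g$,}\\
    \delta(V/U)&\text{if $\deg V>g$.}
  \end{cases}
\]
\end{proposition}

\begin{proof}
If $V=0$, both divisors consist of branch points and all terms vanish.
So assume that $V\ne0$, and write $V^2-F=UU_1$. Then $UU_1>0$ on~$G$.
In particular $U_1$, like~$U$, has sign $(-1)^g$ near~$-\infty$. The
divisor~$D_1$ is semi-reduced, and its Mumford pair therefore consists
of a positive multiple of~$U_1$ and of $V\bmod U_1$. Both divisors
give the same~$\epsilon$, and we write $\omega=\omega_\epsilon$.

Define a function~$\rho$, away from finitely many real points, by
\[
  \rho=\begin{cases}
    \frac2\pi\,\epsilon\arctan\bigl(V/\sqrt{-F}\bigr)
       &\text{on the gaps,}\\[2pt]
    \frac12\bigl(\sign(UV)+\sign(U_1V)\bigr)&\text{on the bands,}
  \end{cases}
\]
and put $[\rho]_a^b=\rho(b-)-\rho(a+)$.

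\smallskip\noindent\textbf{The gaps.}
The function $h=(V-y)/(V+y)$ has divisor $(D+D_1)-\iota(D+D_1)$ and
has absolute value~$1$ on~$C$. Green's formula for $\omega$ and
$\log|h|$ on~$X^*$ gives
\[
  2\omega(D+D_1)=\frac1{2\pi}\int_{\partial X^*}\omega\,d\arg h .
\]
There are four boundary arcs over a gap $(a,b)$. They are permuted
by~$\iota$ and by complex conjugation, and they contribute equally to
the integral. Consider the arc on which $y=i\sqrt{-F}$ and which
borders $\Im x>0$. It runs from~$a$ to~$b$, and along it
$\omega=\epsilon$ and $d\arg h=2\,d\arctan(V/\sqrt{-F})$. Therefore
\begin{equation}
  \label{eq:gaps}
  \omega(D+D_1)=\sum_{\text{gaps }(a,b)}[\rho]_a^b .
\end{equation}

\smallskip\noindent\textbf{The bands.}
If $UU_1$ vanishes at a root of~$F$, then~$V$ vanishes there and the
zero of $UU_1$ is simple. Hence all real poles of $V/U$ and $V/U_1$
lie in the bands. At a zero of~$V$ in a band $(a,b)$ we have
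$UU_1=-F<0$, so $\Ind_a^b(U/V)+\Ind_a^b(U_1/V)=0$.
Now~\eqref{eq:inversion} gives
\begin{equation}
  \label{eq:bands}
  \Ind(V/U)+\Ind(V/U_1)=\sum_{\text{bands }(a,b)}[\rho]_a^b .
\end{equation}

\smallskip\noindent\textbf{The endpoints.}
Let~$e$ be a real root of~$F$. If $V(e)\ne0$, then $U(e)U_1(e)>0$ and
both one-sided limits of~$\rho$ at~$e$ equal $\sign(U(e)V(e))$. If
$V(e)=0$, then $V/\sqrt{-F}\to0$ in the adjacent gap and $UU_1<0$
near~$e$ in the adjacent band, so both limits are~$0$. Thus the sum
of~\eqref{eq:gaps} and~\eqref{eq:bands} telescopes to
\[
  2\Phi(D)+2\Phi(D_1)=\rho(+\infty)-\rho(-\infty).
\]
If $\deg V\le g$, then $V/\sqrt{-F}\to0$ at $-\infty$ and $UU_1<0$
near~$+\infty$, so both terms vanish. If $\deg V>g$, then
$\rho(\pm\infty)$ is the sign of $V/U$ near $\pm\infty$, and the
difference is $2\delta(V/U)$.
\end{proof}

Partition~$J$ into finitely many constructible sets, which we call
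\emph{strata}, according to the degree of the reduced divisor and the
set of branch points in its support.

\begin{lemma}
\label{lem:bound}
If $D$ is a real reduced divisor, then $|\Phi(D)|<g$. The function
$[D]\mapsto\Phi(D)$ is continuous on the real points of each stratum.
\end{lemma}

\begin{proof}
Clearly $|\Phi(D)|\le\deg D\le g$, and by symmetry it suffices to
exclude $\Phi(D)=g$. In that case~$U$ has~$g$ simple real roots, with
$V/U'>0$ at each, and $\omega_\epsilon=1$ at every point of~$D$. Let
$(x_1,y_1)$ be the point of~$D$ with least $x$-coordinate. By the
maximum principle, $\omega_\epsilon=1$ on the component of~$X^*$
containing it. Move from~$x_1$ toward the left end of its band, and go
round that end in the upper half-plane to the adjacent gap. We arrive
with $\sign\Im y=\sign y_1$, and on this gap
$\epsilon=-\sign U'(x_1)=-\sign y_1$. So the boundary value there
is~$-1$, a contradiction.

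On a stratum, $D$, $U$ and~$V$ vary continuously, while $\deg U$ and
$\gcd(U,V)$ are fixed. Hence $\epsilon$ and $\Ind(V/U)$ are locally
constant. The points of~$D$ that move stay off~$C$, so
$\omega_\epsilon(D)$ is continuous.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sign of a division sequence}
\label{sec:sign}

\begin{theorem}
\label{thm:signature}
For every real semi-reduced divisor~$D$,
\[
  \sig q(D)=\Phi(D)-\Phi(D_\red).
\]
\end{theorem}

\begin{proof}
We use induction on $n=\deg D$. If $n\le g$, both sides vanish. Let
$n>g$, put $m=\lfloor(n-g)/2\rfloor$, and let $D_1$ and~$U_1$ be as in
Proposition~\ref{prop:reciprocity} and its proof. Note that
$[\iota D_1]=[D]$.

\smallskip\noindent\textbf{Case I}: $\deg V\le g$.
Then $V/U=O(x^{-2m})$, so $q(D)=0$. Also $\deg D_1=2g+1-n\le g$, so
$D_\red=\iota D_1$. Proposition~\ref{prop:reciprocity} says that
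$\Phi(D)=\Phi(D_\red)$.

\smallskip\noindent\textbf{Case II}: $\deg V>g$.
Put $k=n-\deg V$, so that $1\le k\le n-g-1\le2m$ and
$\deg D_1=n-2k$. We have
\[
  \frac UV-\frac V{U_1}=-\frac F{VU_1}
  =O\bigl(x^{3k+1-2(n-g)}\bigr)=O\bigl(x^{-2(m-k)}\bigr),
\]
because $k+1\le n-g$ and $2m\le n-g$. Hence
$q_{m-k}(U/V)=q_{m-k}(V/U_1)$, which is a negative multiple of
$q(\iota D_1)$. Lemma~\ref{lem:euclid} and
Proposition~\ref{prop:reciprocity} now give
\begin{align*}
  \sig q(D)&=\delta(V/U)+\sig q(\iota D_1),\\
  \Phi(D)&=\delta(V/U)+\Phi(\iota D_1),
\end{align*}
and we apply the induction hypothesis to~$\iota D_1$.
\end{proof}

We can now define the quantities in Theorem~\ref{thm:sign}. For
$i=0,1$ let $\epsilon_i(t)=(-1)^g\sign(x_0-t)^i$, and put
\begin{equation}
  \label{eq:betalambda}
  \beta_i=\frac{1-\omega_{\epsilon_i}(P)}4,\qquad
  \lambda([D])=\frac{\lceil g/2\rceil-\Phi(D_\red)}2 .
\end{equation}
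So $2\beta_i$ is the harmonic measure, seen from~$P$, of the part of
$\partial X^*$ on which $\omega_{\epsilon_i}=-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(a) For $D=nP$ we have $\sign U|_G=\epsilon_i$. The only pole of $V/U$
is at~$x_0$, with leading term $(-1)^{n-g}y_0(x-x_0)^{-n}$, so
$\Ind(V/U)=(-1)^{g+1}i$. By Theorem~\ref{thm:signature},
\[
  \sig H_n=\tfrac n2\,\omega_{\epsilon_i}(P)-(-1)^g\tfrac i2
   -\Phi(D_\red).
\]
If $W_n\ne0$, then $\nu_n=\frac12(m-\sig H_n)$. Checking the four
possible parities of $(n,g)$ shows that
$m+(-1)^g\frac i2=\frac n2-\lceil g/2\rceil$, and the formula
for~$\nu_n$ follows. Since $y_0>0$, we have
$\sign(W_n)=(-1)^{\nu_n}$.

(b) This is Lemma~\ref{lem:bound}.

(c) For small $r>0$ take $F=x\prod_{j=1}^g\bigl((x-j)^2+r^2\bigr)$.
There is one gap, so $\epsilon=(-1)^g$ for every divisor. Let~$\Omega$
be the complement in~$\CC$ of $(-\infty,0]$ and of the discs
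$|x-j|\le2r$. The branch
\[
  y=\sqrt x\,\prod_{j=1}^g(x-j)\sqrt{1+r^2/(x-j)^2}
\]
lifts $\Omega$ to~$X^*$. On this lift $\omega_\epsilon$ has boundary
value~$1$ on both sides of the gap, and it is at least~$-1$ on the
small circles. The harmonic measure of these circles, seen from a
fixed point of~$\Omega$, tends to~$0$ with~$r$. So if $Q_j$ is the
point of the lift over $x=j+\frac12$, then $\omega_\epsilon(Q_j)\to1$.
For $D=Q_1+\dots+Q_g$, both $y(Q_j)$ and $U'(j+\frac12)$ have sign
$(-1)^{g-j}$, so $\Ind(V/U)=g$. Thus $\Phi(D)\to g$ and
$\Phi(\iota D)\to-g$ as $r\to0$.

The curve $X(\RR)$ is connected and generates the identity component
$J(\RR)^0$. A nontrivial character of this torus therefore restricts
to a nonconstant analytic function on~$X(\RR)$. By Kronecker's theorem
the positive multiples of~$\xi$ are dense in $J(\RR)^0$ for all but
countably many~$P$. The points $\pm[D]$ lie in $J(\RR)^0$ and in the
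open stratum, where~$\lambda$ is continuous and which does not
meet~$\Theta$. So the numbers $\lambda(n\xi)$ with $W_n\ne0$ come
arbitrarily close to both ends of the interval in~(b).
\end{proof}

\begin{corollary}
\label{cor:genusone}
Let $g=1$. If $W_n\ne0$ and $n\equiv i\pmod 2$, then
$\nu_n=\lfloor n\beta_i\rfloor$. We have $\beta_1=\beta_0$ if~$P$ is
on the identity component of $X(\RR)$, and $\beta_1=\frac12$
otherwise. If~$P$ has infinite order, then~$\beta_0$ is irrational.
\end{corollary}

\begin{proof}
Here $0<\lambda<1$. This gives the formula for~$\nu_n$. If~$P$ has
infinite order, it also shows that $n\beta_0\notin\ZZ$ for all even
$n>0$. If~$P$ is on the identity component, then~$x_0$ is to the right
of all gaps and $\epsilon_1=\epsilon_0$. Otherwise~$x_0$ lies between
two gaps, and the component of $X(\CC)\smallsetminus C$ containing~$P$
is a copy of $\CC\smallsetminus\overline G$. Just above the left gap
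we have $\Im y>0$ and $\epsilon_1=-1$, and just above the right gap
$\Im y<0$ and $\epsilon_1=1$. Hence $\omega_{\epsilon_1}(P)=-1$.
\end{proof}

Reducing modulo~$2$ gives the two formulas
of~\cite[Theorem~1]{SS}, with $\beta=\beta_0$ and
$\beta=\beta_0+\frac12$ respectively.

\begin{remark}
Deleting the first row and column of~$H_n$ leaves~$H_{n-2}$. So if
none of $W_n,W_{n-2},W_{n-4},\dots$ vanishes, Jacobi's rule says
that~$\nu_n$ is the number of sign changes in this list, which ends
with $W_g$ or~$W_{g+1}$. Theorem~\ref{thm:sign} then counts sign
changes with bounded error. For $g=1$ this count can also be deduced
from~\cite{SS}. For $g\ge2$, the proof of~(c) shows that~$\nu_n$ is in
general not of the form $\lfloor n\beta+c\rfloor$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $\mathcal K$ be the closure of the group generated by
\[
  z=(\xi,\beta_0,\beta_1,1)\in J(\RR)\times(\RR/2\ZZ)^2\times\ZZ/2\ZZ .
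\]
Define $S$ on~$\mathcal K$ by
$S(\eta,t_0,t_1,i)=\cos\pi\bigl(t_i-\lambda(\eta)\bigr)$ if
$\eta\notin\Theta$, and by $S=0$ if $\eta\in\Theta$. Then
$\sign(W_n)=S(nz)$ for all $n\ge g$. Each component of~$\mathcal K$ is
a connected analytic manifold, so its image in~$J$ has irreducible
Zariski closure. Outside a proper analytic subset it therefore maps
into a single stratum. By Lemma~\ref{lem:bound}, $S$~is continuous
almost everywhere. Weyl's equidistribution theorem now shows that
$\sign(W_n)$ and $|\sign(W_n)|$ have mean values $\int_{\mathcal K}S$
and $\int_{\mathcal K}|S|$, so the two densities exist.

We have $\lambda(-\eta)=\lceil g/2\rceil-\lambda(\eta)$. If
$g\equiv1,2\pmod4$, then $\lceil g/2\rceil$ is odd, so~$S$ is an odd
function and $\int_{\mathcal K}S=0$. For the remaining~$g$, see
Example~\ref{ex:torsion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
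\section{Numerical examples}
\label{sec:examples}

\begin{example}
Let $F=x^3-x+\frac14$ and $P=(0,\frac12)$. This gives the EDS
\[
  1,1,-1,1,2,-1,-3,-5,7,-4,-23,29,\dots
\]
of conductor~$37$, and
\[
  y=\tfrac12-x-x^2-x^3-3x^4-8x^5-23x^6-68x^7-\cdots .
\]
The point is off the identity component, so $\beta_1=\frac12$.
Comparison with the value $0.31054\dots$ computed in~\cite{SS} gives
$\beta_0=\frac12-0.31054\ldots=0.18945\dots$. The matrices
\[
  H_7=-\begin{pmatrix}23&8&3\\8&3&1\\3&1&1\end{pmatrix},\qquad
  H_8=\begin{pmatrix}68&23&8\\23&8&3\\8&3&1\end{pmatrix}
\]
have determinants $-3$ and~$-5$. They have
$\lfloor7\beta_1\rfloor=3$ and $\lfloor8\beta_0\rfloor=1$ negative
eigenvalues respectively.
\end{example}

\begin{example}
\label{ex:torsion}
Let $F=x^{2g+1}+1$ and $P=(0,1)$. The divisor of zeros of $y-1$ is
$(2g+1)P$. So~$\xi$ has order $2g+1$, and $W_n\ne0$ exactly when
$n\equiv g$ or $g+1\pmod{2g+1}$.
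Proposition~\ref{prop:reciprocity} gives $\Phi((2g+1)P)=0$, whence
\[
  \omega_\epsilon(P)=\frac{(-1)^g}{2g+1},\qquad
  \beta_0=\beta_1=\frac{\lceil g/2\rceil}{2g+1}.
\]
Thus $\nu_{n+2g+1}=\nu_n+\lceil g/2\rceil$ whenever $W_n\ne0$, and
$\nu_g=\nu_{g+1}=0$. If $g\equiv0$ or $3\pmod4$, then every nonzero
term is positive. For instance, when $g=3$ the matrix~$H_{10}$ is
$3\times3$ and antidiagonal with entries $-\frac12$, so $\nu_{10}=2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Division sequences and realizability}
\label{sec:realizability}

Since the signs in Theorem~\ref{thm:realizable} are arbitrary, its
proof cannot use the sign formula. We show instead that the case $j=1$
of~\eqref{eq:dold},
\begin{equation}
  \label{eq:doldone}
  a_{mp}\equiv a_m\pmod p\qquad\text{for all $m\ge1$,}
\end{equation}
forces multiplication by~$p$ to act on a point modulo~$p$ like an
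automorphism of finite order. We call a point of an abelian variety
\emph{generating} if its multiples are Zariski dense.

\begin{proposition}
\label{prop:rigidity}
Under the hypotheses of Theorem~\ref{thm:realizable}, there are a
nonzero abelian variety $A'/\QQ$, a generating point
$\zeta'\in A'(\QQ)$, and integers $M,N\ge1$ such that
\begin{equation}
  \label{eq:order}
  (p^N-1)\zeta'\equiv0\pmod p
\end{equation}
for all but finitely many of the primes $p\equiv1\pmod M$ that
satisfy~\eqref{eq:doldone}. If $g=1$, then $M=1$ and~$A'$ is isogenous
to~$X$.
\end{proposition}

\begin{proof}
Let $A$ be the identity component of the Zariski closure of $\ZZ\xi$,
and let~$M$ be the number of components. Then $\zeta=M\xi$ is a
generating point of~$A$. The open set
$A^\circ=\{z\in A:g\xi+z\notin\Theta\}$ contains~$0$, since $gP$ is
reduced. Put $\Lambda=\{j\ge0:j\zeta\in A^\circ\}$ and $r=M+1$.

\smallskip\noindent\textbf{Step 1}: \emph{A rational function.}
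Let $\sigma$ be the sigma function of~$X$. It is an even or odd theta
function on~$\CC^g$ with divisor~$\Theta$. If $u\in\CC^g$
represents~$\xi$, there are $c_1,\gamma_1\in\CC^*$ such that
\[
  W_n^2=c_1\gamma_1^{n^2}\sigma(nu)^2\qquad\text{for all $n\ge g$.}
\]
This is classical for $g=1$, and in general it is the square of
Matsutani's formula~\cite[Theorem~A.1]{Onishi}. (The sign in that
formula, corrected in~\cite{IIOTU}, plays no role here.) The quotient
$\sigma(rv)^2/\sigma(v)^{2r^2}$ is a rational function on~$J$.
Restricting a constant multiple of its $k$th power to $g\xi+A$, we
obtain a regular function~$f$ on~$A^\circ$ with
\begin{equation}
  \label{eq:f}
  f(j\zeta)=\bigl(a_{rm}/a_m^{r^2}\bigr)^2
  \qquad\text{for $j\in\Lambda$ and $m=g+Mj$.}
\end{equation}
It is defined over~$\QQ$, since it takes rational values on a dense
set of rational points.

The ample divisor~$\Theta$ cuts out a nonzero effective
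divisor~$\Theta_0$ on $g\xi+A$. Multiplication by~$r$ is an \'etale
self-map of this coset, so $[r]^*\Theta_0$ has the same largest
multiplicity as~$\Theta_0$. Hence $[r]^*\Theta_0\ne r^2\Theta_0$,
and~$f$ is not constant.

\smallskip\noindent\textbf{Step 2}: \emph{The variety $A'$.}
Let $\pi:A\to A'$ be the quotient by the group of translations that
preserve~$f$. Write $f=f'\circ\pi$ and $\zeta'=\pi\zeta$. Then
$A'\ne0$, and no nonzero translation preserves~$f'$. The polar
divisor~$E$ of~$f'$ is ample. Otherwise it would be invariant under a
nonzero abelian subvariety~\cite[\S6]{Mumford}, and~$f'$ would be
constant on each coset of that subvariety not contained in~$E$. So the
automorphisms of the group $A'_{\bar\QQ}$ that preserve the algebraic
equivalence class of~$E$ form a finite
group~$\Gamma$~\cite[\S21]{Mumford}. Let~$N$ be its order.

\smallskip\noindent\textbf{Step 3}: \emph{Passage to characteristic zero.}
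Suppose that there is an infinite set~$\mathcal P$ of primes
$p\equiv1\pmod M$ which satisfy~\eqref{eq:doldone} but
not~\eqref{eq:order}. Put
\[
  R_p=\frac{g(p-1)}M\,\zeta,\qquad Q_p=p\zeta .
\]
Fix $j\in\Lambda$ and let $m=g+Mj$, so that $mp\xi=g\xi+R_p+jQ_p$.
Since $a_m\ne0$, for all large $p\in\mathcal P$ we have
$p\nmid a_{mp}$, and hence $\det H_{mp}$ is a $p$-adic unit. By
Lemma~\ref{lem:theta} over~$\FF_p$, the point $R_p+jQ_p$ lies
in~$A^\circ$ modulo~$p$. Then~\eqref{eq:doldone} and~\eqref{eq:f} give
\[
  f(R_p+jQ_p)\equiv f(j\zeta)\pmod p .
\]
Let $L$ be a nonprincipal ultraproduct of the fields $\bar\FF_p$ for
$p\in\mathcal P$. It is algebraically closed of characteristic zero,
and a choice of a place above each~$p$ embeds $\bar\QQ$ in~$L$. The
reductions of $R_p$ and~$Q_p$ define points $R,Q\in A(L)$ such that
\[
  R+jQ\in A^\circ(L)\quad\text{and}\quad f(R+jQ)=f(j\zeta)
  \qquad\text{for all $j\in\Lambda$.}
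\]

\smallskip\noindent\textbf{Step 4}: \emph{An automorphism.}
The Zariski closure of $\{j(\zeta,Q):j\ge0\}$ is an algebraic subgroup
of $A_L\times A_L$. Each of its components maps onto the first factor,
so the points with $j\in\Lambda$ are dense in it. Let~$Z$ be its image
in $A'_L\times A'_L$. Then
\[
  f'(z)=f'(\pi R+z')\qquad
  \text{for $(z,z')$ in a dense open subset of~$Z$.}
\]
If $(s,0)\in Z$, then translation by~$s$ preserves~$f'$, so $s=0$.
Thus the second projection is injective on~$Z$. Since the first
projection is surjective, the second is an isomorphism. Hence
$Z=\{(\phi(z'),z')\}$ for an isogeny $\phi:A'_L\to A'_L$, which is
necessarily defined over~$\bar\QQ$, and $f'(\phi(z'))=f'(\pi R+z')$.
Translations by $\ker\phi$ preserve~$f'$, so~$\phi$ is an
automorphism. Also $\phi^*E$ is a translate of~$E$, so
$\phi\in\Gamma$.

Finally, $\zeta'=\phi(\pi Q)$. So for infinitely many
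$p\in\mathcal P$ we have $\zeta'=p\phi(\zeta')$ in $A'(\bar\FF_p)$.
Iterating~$N$ times gives $\zeta'=p^N\zeta'$ there, contrary to the
choice of~$\mathcal P$.
\end{proof}

To contradict~\eqref{eq:order} we use Kummer theory, in the way that
Pink~\cite{Pink} does to study the orders of reductions of a point. We
need two theorems on an abelian variety~$A$ over a number field~$K$.
\begin{itemize}
\item[(i)]
The image of Galois in $\GL(V_\ell A)$ is open in the group of
$\QQ_\ell$-points of its Zariski closure (Bogomolov~\cite{Bogomolov}).
\item[(ii)]
If $\zeta\in A(K)$ is generating, then
$\Gal\bigl(K(A[n],\frac1n\zeta)/K(A[n])\bigr)$ has index in~$A[n]$
bounded independently of~$n$ (Bertrand~\cite[Theorem~1]{Bertrand},
following Ribet).
\end{itemize}
We also use the following observation. Let $p\nmid n$ be a prime of
good reduction, let~$\tau$ be a Frobenius element at a place of~$K$
above~$p$, and let $n\eta=\zeta$. If $b\zeta$ reduces to~$0$ at that
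place, then $b\eta$ has the same reduction as some point of~$A[n]$.
Since reduction is injective on~$A[n]$, it follows that
\begin{equation}
  \label{eq:kummer}
  b(\tau\eta-\eta)\in(\tau-1)A[n].
\end{equation}

\begin{lemma}
\label{lem:galois}
Let $A/\QQ$ be a nonzero abelian variety, let $\zeta\in A(\QQ)$ be
generating, and let $M,N\ge1$. The primes $p\equiv1\pmod M$ with
$(p^N-1)\zeta\not\equiv0\pmod p$ have positive lower density.
\end{lemma}

\begin{proof}
Let $d=\dim A$. Choose a good prime $v>4d^2$ that splits completely in
$\QQ(A[2d+1])$. The trace of Frobenius at~$v$ is congruent to~$2d$
modulo $2d+1$ and has absolute value at most $2d\sqrt v<v$, so it is
prime to~$v$. Let $\alpha_1,\dots,\alpha_{2d}$ be the eigenvalues, and
let~$k_i$ be their valuations at a place above~$v$ of the field that
they generate. Then some~$k_i$ is zero. Not all are, since
$\prod\alpha_i=v^d$.

Choose a prime $\ell\ne v$ that splits completely in this field, and a
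basis of $V_\ell A$ in which the Frobenius element is
$\diag(\alpha_i)$. For $t\in\QQ_\ell^*$, the numbers $t^{k_i}$ satisfy
every multiplicative relation that the~$\alpha_i$ do. So
$\diag(t^{k_i})$ lies in the Zariski closure of the image of Galois.
By~(i) there is an element $\tau\in\Gal(\bar\QQ/\QQ(\mu_M))$ that acts
as $\diag(t^{k_i})$, with~$t$ not a root of unity. Then
$(\tau-1)V_\ell A\ne V_\ell A$. If~$\chi$ is the cyclotomic character,
then $\chi(\tau)^d=t^{\sum k_i}$, so $\chi(\tau)^N\ne1$.

Choose compatible points~$\eta_n$ with $\ell^n\eta_n=\zeta$, and put
$\kappa(\tau)=(\tau\eta_n-\eta_n)_n\in T_\ell A$. By~(ii) and
compactness, the cocycle~$\kappa$ maps the subgroup fixing
$A[\ell^\infty]$ and~$\mu_M$ onto an open subgroup of $T_\ell A$.
Multiplying~$\tau$ by an element of that subgroup, we may assume that
$\kappa(\tau)\notin(\tau-1)V_\ell A$. Then for some~$n$,
\[
  (\chi(\tau)^N-1)\kappa(\tau)\notin(\tau-1)T_\ell A+\ell^nT_\ell A .
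\]
By Chebotarev's theorem, the primes~$p$ having a Frobenius element
that agrees with~$\tau$ on $\QQ(\mu_{M\ell^n},A[\ell^n],\eta_n)$ have
positive density. They satisfy $p\equiv1\pmod M$ and
$p\equiv\chi(\tau)\pmod{\ell^n}$, so~\eqref{eq:kummer} fails at
level~$\ell^n$ for $b=p^N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
Apply Lemma~\ref{lem:galois} to the data $A',\zeta',M,N$ given by
Proposition~\ref{prop:rigidity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
(a) By Ward~\cite[\S\S8--10]{Ward}, the sequence $W_n\bmod p$ is
purely periodic, say with period~$T$. Suppose
that~\eqref{eq:doldone} holds, and let $m\equiv2\pmod{2T}$. Then
\[
  \sign(W_{mp})W_{2p}^k\equiv\sign(W_m)W_2^k\pmod p .
\]
Since $p\nmid2W_2$, the sign of $W_mW_{mp}$ is the same for all
such~$m$. By Corollary~\ref{cor:genusone}, so is the parity of
\[
  \lfloor mp\beta_0\rfloor-p\lfloor m\beta_0\rfloor
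  =\bigl\lfloor p\{m\beta_0\}\bigr\rfloor .
\]
This is impossible, because~$\beta_0$ is irrational and so the
fractional parts $\{m\beta_0\}$ are dense in $[0,1]$.

(b) \emph{Supersingular primes.}
It is enough to treat $k=2$. Let $p\ge5$ be a supersingular prime at
which $F$ and~$P$ are integral and $F$ remains squarefree. Write
$x\circ[n]=\varphi_n/\psi_n^2$ as usual, so that $W_n=\psi_n(P)$.
Modulo~$p$, the polynomial $\psi_p(x)$ is a nonzero constant, since
there are no points of order~$p$. Moreover $x\circ[p]=x^{p^2}$ and
$\varphi_p$ is monic, so we obtain the known congruence
(see~\cite{Doliskani})
\begin{equation}
  \label{eq:psip}
  \psi_p^2\in1+p\ZZ_p[x].
\end{equation}
Fix~$m$, and put $P_j=mp^jP$ and $b_j=W_{mp^j}^2$. We must show that
$b_j\equiv b_{j-1}\pmod{p^j}$ for $j\ge1$. If $P_0$ reduces to~$0$
modulo~$p$, then $\ord_px(P_j)\le-2(j+1)$. Hence $p^{2j+2}\mid b_j$
for all $j\ge0$, which suffices.

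Otherwise all $x(P_j)$ are $p$-integral, since $\#X(\FF_p)=p+1$. The
point $P_j+P_{j-1}=p^{j-1}m(p+1)P$ reduces to~$0$ modulo~$p^j$, so
$x(P_j)\equiv x(P_{j-1})\pmod{p^j}$. By~\eqref{eq:psip},
\[
  \psi_p(P_j)^2\equiv\psi_p(P_{j-1})^2\pmod{p^{j+1}}.
\]
The chain rule for division polynomials gives
$b_{j+1}=\psi_p(P_j)^2b_j^{p^2}$. Thus $b_1\equiv b_0\pmod p$, and
$b_j\equiv b_{j-1}\pmod{p^j}$ implies
$b_{j+1}\equiv b_j\pmod{p^{j+1}}$.

\emph{Ordinary primes.}
By Proposition~\ref{prop:rigidity}, it suffices to show that the
ordinary primes satisfying~\eqref{eq:order} have density zero. Let~$K$
be the field of complex multiplication of~$A'$ if there is one, and
let $K=\QQ$ otherwise. Ordinary primes split completely in~$K$.
Consider any finite set of sufficiently large primes~$\ell$ that split
completely in~$K$. By Serre's open image theorem~\cite[\S4]{Serre} and
by~(ii), the compositum of the fields $K(A'[\ell],\frac1\ell\zeta')$
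has Galois group $\prod_\ell(\FF_\ell^2\rtimes G_\ell)$ over~$K$. Here
$G_\ell$ is $\GL_2(\FF_\ell)$ if $K=\QQ$, and is the diagonal subgroup
otherwise.

Call $(w,\tau)\in\FF_\ell^2\rtimes G_\ell$ \emph{excluded} if~$\tau$
has eigenvalues $1$ and~$t$ with $t^N\ne1$, and
$w\notin(\tau-1)\FF_\ell^2$. For large~$\ell$ the proportion of
excluded elements is at least
\[
  \frac{\ell-1-N}{(\ell-1)^2}\Bigl(1-\frac1\ell\Bigr)\ge\frac1{2\ell}.
\]
If a Frobenius element above~$p$ is excluded, then
$p\equiv t\pmod\ell$, and~\eqref{eq:kummer} shows
that~\eqref{eq:order} fails. By Chebotarev's theorem our set of primes
has upper density at most $\prod_\ell(1-\frac1{2\ell})$. This product
can be made arbitrarily small.
\end{proof}

\begin{remark}
Theorem~\ref{thm:realizable} also applies to the denominators~$D_n$
defined by $x(nP)=A_n/D_n^2$ on an integral Weierstrass equation, even
when they do not form an EDS. Indeed, if $eP$ has nonsingular
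reduction at every prime, then $D_{en}=D_e^{n^2}|\psi_n(eP)|$
by~\cite{Ayad}, and~\eqref{eq:dold} passes from $(a_n)$ to~$(a_{en})$.
So no positive multiple of a power of $(D_n)$ is realizable.
\end{remark}

\begin{remark}
For $g\ge2$ we have not determined the density of the set of primes in
Theorem~\ref{thm:realizable}. Even for $g=1$, the argument
uses~\eqref{eq:doldone} for several values of~$m$, and it does not
decide whether $W_p^2\not\equiv1\pmod p$ for infinitely many~$p$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
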